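# A Trichotomy for Recursion in Guarded Negation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the forms of Datalog recursion that can be added to guarded negation transitive closure logic (GNTC). A *scheme* is a finite set of rule patterns, which prescribe how variables are shared between heads, recursive calls, guards and side formulas. For every scheme, satisfiability of the corresponding extension of GNTC is (i) undecidable if the scheme has a *ladder*, (ii) Tower-complete if it has a *fan* but no ladder, and (iii) elementary otherwise. Both obstructions can be detected effectively, and the classification is unchanged when guarded fixpoints are added. It follows that the ladder-free programs form the largest scheme-defined fragment of Datalog with decidable containment. They express queries beyond the nested guarded queries.

## 1 Introduction

Guarded negation first-order logic allows a formula to be negated only next to an atom that covers its free variables. This restriction makes satisfiability decidable, and it tolerates a good deal of recursion. Fixpoints over guarded tuples give the logic GNFP, which is 2ExpTime-complete [4]. Allowing these fixpoints to depend on unguarded parameters gives GNFP-UP, which is decidable but non-elementary [5]. Figueira, Figueira and Nakamura [10] showed that guarded transitive closure keeps the complexity at 2ExpTime, although it relates elements that are arbitrarily far apart. Unrestricted Datalog recursion leads to undecidability [17].

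Query containment has a parallel history. It is decidable for monadic Datalog [9], guarded Datalog [3], regular queries [14], and nested monadically defined and guarded queries [15, 7].

Each of these results picks one way of sharing variables in a recursive definition and analyses it. None of them locates the limits. We therefore ask: *which patterns of recursion keep guarded negation decidable, and which keep it elementary?* We answer both questions for all finite sets of Datalog rule patterns, of any arity, linear or not.

**Contributions.** Two obstructions determine the answer (Theorem 3). A *ladder* lets the recursion advance along two paths at once, with no guard tying them together. A *fan* lets it advance along one path while repeatedly comparing two things that no guard ties together. Ladders cause undecidability. In their absence, fans cause Tower-completeness. Every other scheme is elementary.

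The same classification holds with arbitrarily nested guarded fixpoints (Theorem 12). In particular, GNTC and GNFP have a common extension with elementary satisfiability. Combining these two logics is a direction proposed in [10].

For Datalog containment, we obtain the exact boundary of decidability among fragments defined by schemes (Theorem 15). The decidable side contains new queries. A simple elementary scheme already defines a query that is not a nested guarded query (Proposition 16).

**Related work.** The closest results are those of [5, 7, 10]. In [7], nested guarded queries are shown to have a decidable, non-elementary containment problem, and they subsume the other query languages listed above. Variables that persist through a recursion are studied in [1].

Our terminology comes from graph minor theory. Huynh et al. [12] describe the graphs excluding a ladder minor by a depth parameter, which suggested our criterion and the parameter used in Proposition 16. Our ladders differ from theirs in that they need no rungs, and rungs that are guards are forbidden.

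Our upper bounds measure relations by rectangle covers, a notion from communication complexity. The link between bounded rank and definability in monadic second-order logic (MSO) is developed by Bojańczyk and Ohlmann [6], and we use a simple form of it. The main new ingredient is the pair of rank bounds in Theorem 5.

**Organization.** Section 2 states the classification, and Section 3 explains the approach to the upper bounds, which are proved in Sections 4–7. Section 8 gives the lower bounds. Section 9 treats containment, and Section 10 concludes.

## 2 Preliminaries

Structures are relational and non-empty, and relation symbols have positive arity. Tower is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness for Tower is under elementary reductions [16].

### 2.1 GNTC and schemes

The formulas of GNTC [10] are given by

$$\varphi ::= \alpha \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \exists x\,\varphi \mid \alpha\wedge\neg\varphi \mid [\alpha\wedge\beta\wedge\varphi]^*_{\bar u\bar v}\,\bar x\bar y .$$

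Here $\alpha,\beta$ are relational atoms or equalities. In $\alpha\wedge\neg\varphi$, the atom $\alpha$ contains all free variables of $\varphi$. The last form denotes reflexive transitive closure. In it, $\alpha$ contains $\bar u$, $\beta$ contains $\bar v$, and no other variable is free inside the brackets.

A *program* is a finite set of rules

$$P(\bar x)\leftarrow \theta_1(\bar z_1),\dots,\theta_l(\bar z_l),\;Q_1(\bar y_1),\dots,Q_m(\bar y_m).$$

The symbols $P,Q_j$ are its *predicates*, and the atoms $Q_j(\bar y_j)$ are *calls*. The *conditions* $\theta_i$ are formulas that do not mention these predicates and whose free variables are among $\bar z_i$. No variable is repeated within a tuple. This is the usual normal form, obtained by specialising predicates to equality types.

Each condition is declared to be a *guard* or a *slot*. A guard must have the form $\alpha\wedge\theta$, with $\alpha$ an atom whose variables are exactly $\bar z_i$. Slots are unrestricted. The *width* of a program is the largest number of variables in a rule.

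Variables range over the whole domain, and a program denotes its least solution. Equivalently, $P(\bar a)$ holds if it has a *derivation*. This is a finite tree of rules, together with an assignment that satisfies all conditions and sends the root head to $P(\bar a)$. Each call is the head of a child, and variables are otherwise renamed apart. The nodes containing a given variable thus form a subtree.

A *scheme* $\mathfrak S$ is a program whose conditions are left blank. We write $[\bar z]$ for a blank guard and $\langle\bar z\rangle$ for a blank slot. A program is an *$\mathfrak S$-program* if its predicates can be mapped to those of $\mathfrak S$, preserving arities, so that every rule either becomes a rule of $\mathfrak S$ when its conditions are blanked, or is a *base rule* $P(\bar x)\leftarrow\theta(\bar x)$. A scheme therefore restricts only recursion.

The logic $\mathrm{GNTC}[\mathfrak S]$ extends GNTC with formulas $[\Pi,P](\bar x)$. Here $P$ is a predicate of an $\mathfrak S$-program $\Pi$ whose conditions are again in $\mathrm{GNTC}[\mathfrak S]$. These formulas do not count as atoms.

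### 2.2 Ladders and fans

A *spine* of a program or scheme is a non-empty sequence of rules, each with one chosen call. Variables are renamed so that each chosen call is the head of the next rule, and are otherwise distinct. The *interfaces* of the spine are the first head and the chosen calls. Its *edges* are the conditions and the unchosen calls. Unchosen calls count as slots, since a base rule can make them express any formula.

A *colouring* gives the colour $L$ or $R$ to some of the variables, so that **no guard contains both colours**. We also write $L,R$ for the two colour classes.

For a set $U$ of variables, the *$U$-component* of an edge consists of the edges reachable from it by a chain in which consecutive edges share a variable of $U$. The component *meets* an interface if one of its edges contains a variable of $U$ from that interface.

A *loop* is a coloured spine $\lambda$ such that:

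- its first and last interfaces have the same predicate and the same colours, position by position;
- a coloured variable that occurs in both has the same position in both.

Such a variable is a *parameter*, and the other coloured variables are *moving*. Concatenating copies of $\lambda$ gives the powers $\lambda^n$ and the two-way infinite power $\lambda^{\mathbb Z}$. We call the interfaces between copies *boundaries*, and write $M$ for the set of moving variables.

**Definition 1.** A loop $\lambda$ is

- a *ladder* if $\lambda^{\mathbb Z}$ has an infinite $(L\cap M)$-component and an infinite $(R\cap M)$-component;
- a *fan* if $\lambda^{\mathbb Z}$ has an edge whose $L$-component, $R$-component and $M$-component are all infinite.

**Lemma 2.** *Let the width be at most $w$, and let $U$ be invariant under the shift of $\lambda^{\mathbb Z}$. An infinite $U$-component meets every interface. A finite one meets at most $w$ boundaries.*

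*Proof.* An infinite component contains two copies of one edge, so it is invariant under a non-zero shift. It therefore has edges on both sides of every interface, and meets it. A component that meets $w+1$ boundaries meets two of them at the same position. It is then invariant under a non-zero shift, and hence infinite. ∎

**Theorem 3.** *For every scheme $\mathfrak S$, satisfiability of $\mathrm{GNTC}[\mathfrak S]$ is*

1. *undecidable, if $\mathfrak S$ has a ladder;*
2. *Tower-complete, if $\mathfrak S$ has a fan and no ladder;*
3. *elementary, if $\mathfrak S$ has neither.*

*It is decidable which case applies. A single algorithm decides satisfiability for all ladder-free schemes.*

**Example 4.** The following schemes have one rule each.

| | Rule | Satisfiability |
|---|---|---|
| (a) transitive closure | $X(x,y)\leftarrow\langle x,z\rangle,\,X(z,y)$ | elementary |
| (b) guarded recursion | $X(x,y)\leftarrow[x,y],\langle x,y,u,v\rangle,\,X(u,v)$ | elementary |
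| (c) sliding window | $X(x,y,z)\leftarrow[z,u],\langle x,y,z,u\rangle,\,X(y,z,u)$ | elementary |
| (d) parameter | $X(x,y)\leftarrow\langle x,z,y\rangle,\,X(z,y)$ | Tower-complete |
| (e) zigzag | $X(x,y,u)\leftarrow[x,u],\langle u,v\rangle,[y,v],\langle v,z\rangle,\,X(x,y,z)$ | Tower-complete |
| (f) same generation | $X(x,y)\leftarrow[x,u],[y,v],\,X(u,v)$ | undecidable |

By Lemma 2, a ladder or fan has components of both colours that meet every interface. This is impossible in (a), where $y$ lies in no edge, and in (b), where every interface lies in a guard. In (c), an interface with both colours has an uncoloured middle variable, and every variable is the middle of some interface.

In (d) and (e), each interface has at most one moving variable, so there is no ladder. For a fan, colour $y$ with $R$ in (d), colour $y,v$ with $R$ in (e), and colour the rest with $L$. For a ladder in (f), colour $x,u$ with $L$ and $y,v$ with $R$.

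## 3 Satisfiability of GNTC[𝔖]: Proof Approach

All these logics have tree-like models, including the undecidable ones. What distinguishes them is how much information a definable relation carries across a small separator of such a model.

A *cut* of a set $A$ is a partition $A=A_L\sqcup C\sqcup A_R$ into a left side, a finite *centre*, and a right side. A tuple is *mixed* if it has entries on both sides, and a relation is *unmixed* if it has no mixed tuple.

A *rectangle* is a relation of the form $X\times\{\bar c\}\times Y$, up to a permutation of coordinates. Here $X$ is a relation on $A_L$, $\bar c$ is a tuple over $C$, and $Y$ is a relation on $A_R$. The *rank* of a relation is the least number of rectangles whose union it is.

A *system* over $A$ is a program whose conditions are relations on $A$. Its size counts each relation as one symbol. A cut *respects* the system if all guards are unmixed.

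We need a finite version of ladders. A *path* in a spine is a sequence of variables in which consecutive variables share an edge. For $D\ge2$, a *$D$-ladder* is a coloured spine that has

- $D$ interfaces, including the first and the last, no two of which share a coloured variable, and
- a path in $L$ and a path in $R$, each from the first interface to the last.

**Theorem 5.** *From $w$ and $D$ one can compute elementary functions $f,g$ with the following property. Let $\Pi$ be a system of width at most $w$ and size at most $s$, with no $D$-ladder. Take a cut that respects $\Pi$, with $|C|\le s$, on which all conditions have rank at most $N$. Then every relation of the least solution has rank*

*(a) at most $f(s+N)$, and*

*(b) at most $(N+2)^{g(s)}$ if, in addition, $\Pi$ has no fan.*

The difference matters when programs are nested. Iterating (a) produces a tower whose height grows with the nesting depth, whereas iterating (b) stays elementary. In either case, a relation of bounded rank can be stored in a finite labelling of the tree, and this lets MSO express least solutions.

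We use several operations on systems. Splitting a predicate into copies, or turning a call into a slot, creates no $D$-ladder or fan.

For a finite set $Z\subseteq A$, we also form a system $\Pi/Z$ over $A\setminus Z$. It has a copy of each predicate for each partial assignment of elements of $Z$ to its positions. It has a copy of each rule for each such assignment to its variables. The assigned positions and variables are erased, and conditions are replaced by the corresponding sections. The least solution of $\Pi/Z$ consists of the sections of that of $\Pi$, and its size is at most $s(|Z|+1)^w$. Erasing variables creates no $D$-ladder or fan, because they can be restored uncoloured.

Passing to $\Pi/C$, **we may assume that $C=\emptyset$ when proving Theorem 5**.

## 4 Pumping Spines

Consider a coloured spine with up to two marked edges. Its *terminals* are the marked edges and the variables of the two end interfaces. Its *profile* records:

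- the predicates and colours of the end interfaces, and which of their positions hold the same variable;
- for each set of colours, which terminals are connected through edges and non-terminal variables of those colours.

For fixed width, the number of profiles is polynomial in the size of the program. The profiles of consecutive spines determine the connections between all their terminals, and hence the profile of the concatenation.

**Lemma 6.** *Fix $w$. There is an elementary function $r$ such that the following holds for all $n\ge2$. Let $\sigma$ be a coloured spine of a program of width at most $w$ and size at most $s$. Select $r(n,s)$ interfaces, and mark two edges, possibly equal, in each gap between consecutive ones. Then there are selected interfaces $J_0,\dots,J_n$, in this order, with two properties.*

1. *The parts $\sigma_i$ between $J_{i-1}$ and $J_i$ are loops, all with the same set $Z$ of parameters.*
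2. *Let $e_1,\dots,e_n$ be corresponding marked edges from the first gaps of $\sigma_1,\dots,\sigma_n$. Let $U$ be $L$, $R$ or $L\cup R$, possibly with $Z$ removed. Suppose that, for some $i$ with $w<i\le n-w$, the $U$-component of $e_i$ in $\sigma$ meets more than $w$ of $J_0,\dots,J_n$. Then the $U$-component of $e_1$ in $\sigma_1^{\mathbb Z}$ is infinite.*

*Proof.* Label each pair of selected interfaces with the profile of the part between them, using the marks of its first gap. Ramsey's theorem gives $J_0,\dots,J_n$ on which all pairs have the same label. The shared variables define a partial injection between positions. It is idempotent, so it is a partial identity. This proves (1).

For (2), suppose the component in $\sigma_1^{\mathbb Z}$ is finite. By Lemma 2 and equality of profiles, the component of $e_i$ within $\sigma_1\cdots\sigma_n$ meets at most $w$ of the $J_j$. Since $w<i\le n-w$, it meets neither $J_0$ nor $J_n$. It is therefore the whole component of $e_i$ in $\sigma$, a contradiction. ∎

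**Corollary 7.** *It is decidable whether a scheme has a ladder, and whether it has a fan. For a ladder-free scheme one can compute a $D$ for which it has no $D$-ladder.*

*Proof.* The profiles of spines can be computed by closing those of single rules under concatenation. By Lemma 2, whether a marked edge has an infinite component can be read from the middle copy of $\lambda^{2w+1}$. It thus depends only on the profile of $\lambda$.

Let $D=r(2w+1,s)$. In a $D$-ladder, each of the two paths uses an edge in every gap, since the ends of a gap share no coloured variable. Mark these edges. Lemma 6 gives a loop without parameters that has infinite components in both colours, which is a ladder. ∎

## 5 Rank of Ladder-Free Programs

We prove Theorem 5(a) by induction on the largest arity $m\le w$ of a predicate. In this section, *bounded* means bounded by an elementary function of $s+N$ that is computable from $w,D,m$. The case $m=0$ is trivial.

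### 5.1 Anchored systems

A system is *anchored* if each predicate has a distinguished position and, in each rule, the head and all calls have the same variable at that position. We first treat anchored systems of arity at most $m$, by a Feferman–Vaught style argument.

For $a\in A$, substitute $a$ for the anchor variable and erase it. This gives a system $\Pi_a$ over $A$ of smaller arity. Its least solution consists of the sections $P_a$, which have bounded rank by induction. We must bound the rank when $a$ varies. By symmetry, consider $a\in A_L$.

Fix covers of the conditions of $\Pi$ by rectangles. Each condition of $\Pi_a$ is then a union $\bigcup_j X_{j,a}\times Y_j$ whose right factors do not depend on $a$. Also write

$$P_a=\bigcup_i X^P_{i,a}\times Y^P_{i,a}.$$

Padding with empty rectangles, we may assume that $i$ ranges over a fixed bounded set and determines which coordinates are on the left.

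Consider the structure on $A_L$ with all the relations $X_{j,a}$ and $X^P_{i,a}$. The *type* of $a$ is the set of atomic types of tuples of length at most $w$ in this structure. There are boundedly many types.

Suppose $a$ and $a'$ have the same type. We claim that the relations

$$\bigcup_i X^P_{i,a'}\times Y^P_{i,a} \tag{1}$$

are closed under the rules of $\Pi_{a'}$. Otherwise, take an assignment that violates a rule. Replace its left part by a tuple that has, for $a$, the atomic type that this part has for $a'$. The conditions, calls and head keep their truth values, now with respect to $\Pi_a$ and its least solution. That solution would then violate a rule, which is impossible.

Hence (1) contains $P_{a'}$. Suppose further that left tuples $\bar u,\bar u'$ satisfy $\bar u\in X^P_{i,a}\Leftrightarrow\bar u'\in X^P_{i,a'}$ for all $i$. Then every right tuple that completes $(a',\bar u')$ to a member of $P$ also completes $(a,\bar u)$. The converse holds by symmetry.

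So only boundedly many sets of completions occur. Each gives one rectangle, and $P$ has bounded rank.

### 5.2 Truncation

Now let $\Pi$ be any system of arity at most $m$. Calls of nullary predicates can be replaced by their truth values, so assume that all arities are positive.

We define *checkpoints* in a derivation from the top down. The root is a checkpoint with number $0$. A node is a checkpoint with number $t+1$ if the nearest checkpoint above it has number $t$ and their heads share no variable. The heads of the checkpoints on a branch are pairwise disjoint.

Let $A'=A\times\{L,R\}$, and cut it according to the second component, the *tag*. The *native copy* of $a$ is $(a,L)$ if $a\in A_L$, and $(a,R)$ if $a\in A_R$. Each side of $A'$ contains a full copy of $A$, so either side can take over parts of a derivation from the other.

We define a system $\Pi'$ over $A'$ that imitates $\Pi$ down to checkpoint $D$.

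- A condition is replaced by all taggings of its tuples in which the entries from $A_L$ share one tag and the entries from $A_R$ share one tag. This has rank at most $4N$, and guards remain unmixed.
- The predicates are $P^{t,J}$, for $0\le t<D$ and non-empty sets $J$ of positions. The set $J$ lists the positions that hold variables of the last checkpoint's head.
- In a rule for $P^{t,J}$, consider a call $Q(\bar y)$. Let $J'$ be the set of positions of $\bar y$ that hold head variables from positions in $J$. The call goes to $Q^{t,J'}$ if $J'\ne\emptyset$, and to $Q^{t+1,\mathrm{all}}$ otherwise.
- $Q^{D,\mathrm{all}}$ is a slot. It contains the tuples of $Q$ in the least solution of $\Pi$, each tagged entirely with $L$ or entirely with $R$. Its rank is at most $2$.

Group the predicates by $(t,|J|)$. A call stays in its group, or increases $t$, or keeps $t$ and decreases $|J|$. A call that stays in its group retains all variables at the positions $J$. So a group becomes anchored once its predicates also record the position of one of these variables.

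There are at most $Dm$ groups. Apply Section 5.1 to them in turn, treating calls to groups already handled as slots. It follows that $P^{0,\mathrm{all}}$ has bounded rank.

Erasing tags sends $P^{0,\mathrm{all}}$ into $P$. It remains to show that the native copy of every tuple of $P$ lies in $P^{0,\mathrm{all}}$. Restricting rectangles to native copies then bounds the rank of $P$.

### 5.3 Completeness of the truncation

Take a derivation of $P(\bar a)$ and remove the subtrees rooted at checkpoints with number $D$. Their heads remain as calls, which we name *exits*. Call a variable *left* or *right* according to its value. Join two variables if they lie in a common exit, or if they are on the same side and lie in a common condition.

*Claim. In this graph, no left variable of the root head is connected to a right variable of the root head.*

Given the claim, tag with $L$ everything connected to a left variable of the root head, and tag the rest with $R$. This is a derivation in $\Pi'$ of the native copy of $\bar a$.

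To prove the claim, suppose $v_0,\dots,v_n$ is a shortest connecting path. Some consecutive $v_i,v_{i+1}$ are on different sides, so they lie in a common exit. Let $\sigma$ be the spine from the root to the head of checkpoint $D-1$ above this exit. Neither $v_i$ nor $v_{i+1}$ occurs in $\sigma$.

Both paths $v_0,\dots,v_i$ and $v_n,\dots,v_{i+1}$ must pass through the last interface of $\sigma$. Stop each at its first variable in that interface, and delete the variables that are not in $\sigma$. An excursion below an unchosen call enters and leaves through that call, which is an edge of $\sigma$. We thus obtain two disjoint paths in $\sigma$ from the first interface to the last. Colour them $L$ and $R$.

Suppose a guard contains variables $v_j,v_l$ from the two paths, so $j<i$ and $l>i+1$. Guards are unmixed, so $v_j$ and $v_l$ are on the same side and are joined. This contradicts minimality. The colouring is therefore legal, and the heads of checkpoints $0,\dots,D-1$ make $\sigma$ a $D$-ladder. This contradiction proves the claim and Theorem 5(a). ∎

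## 6 Rank of Fan-Free Programs

For Theorem 5(b), we show that each derived tuple needs only a few rectangles of the conditions, in a number independent of $N$. A derivation may contain many redundant pieces, so we first use part (a) to discard them.

**Lemma 8.** *Fix $w,D$. Let $\Pi$ be a system of width at most $w$ and size at most $s$, with no $D$-ladder. Suppose its domain $B$ is partitioned into blocks, and each tuple of each condition lies within one block. Then a derivable nullary predicate has a derivation whose values lie in a number of blocks that is elementary in $s$.*

*Proof.* Let $B_1,\dots,B_n$ be a minimal sufficient family of blocks. We build a system whose left side is $B\times\{L\}$ together with new elements $p_0,\dots,p_n$. Its right side is $B\times\{R\}$ together with $q_0,\dots,q_n$.

Replace each condition by its two uniformly tagged copies. Add two variables $p,q$ to all heads and calls. For each old variable $v$ of a rule, add a slot $T(p,q,v)$, where

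$$T=\{(p_i,q_j,v): v\in B_l\times\{L\}\text{ for some }l\le i,\ \text{ or }\ v\in B_l\times\{R\}\text{ for some }l>j\}.$$

All conditions have rank at most $2$, and guards are unmixed. There is no $D$-ladder: the variables $p,q$ lie in every interface and must be uncoloured, and a new slot contains only one other variable.

The goal predicate holds of $(p_i,q_i)$, by tagging $B_1,\dots,B_i$ with $L$ and the other blocks with $R$. It fails for $(p_i,q_j)$ when $i<j$, since erasing tags would give a derivation that avoids $B_j$. So no rectangle of the goal contains two of the pairs $(p_i,q_i)$. Its rank exceeds $n$, and Theorem 5(a), for width $w+2$, bounds $n$. ∎

*Proof of Theorem 5(b).* In this proof, *small* means bounded by an elementary function of $s$ alone.

Take a derivation of $P(\bar a)$, with variables $V$, root head $P(\bar x)$ and assignment $h$. Give each condition of $\Pi$ its own name, and let $\Gamma$ be the set of atoms $S(\bar v)$ that occur as conditions in the derivation. A subset $\Delta\subseteq\Gamma$ defines a system $\Pi_\Delta$ over $V$, in which $S$ is interpreted as $\{\bar v:S(\bar v)\in\Delta\}$. Choose $\Delta$ minimal such that $\Pi_\Delta$ derives $P(\bar x)$.

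**Step 1: there are few components.** Let $Z\subseteq V$ contain $\bar x$ and have at most $2w$ elements. Apply Lemma 8 to $\Pi_\Delta/Z$, taking as blocks the classes of $V\setminus Z$ connected by atoms of $\Delta$. Also note that at most $s(2w)^w$ atoms lie inside $Z$. By minimality, $\Delta$ has at most $b$ different $(V\setminus Z)$-components, for a small $b$ independent of $Z$.

**Step 2: a colouring.** Join two variables if they share an atom of $\Gamma$. Let $K$ be the set of variables reachable from the left variables of $\bar x$ by paths of left variables. Let $R$ be the set reachable from the right variables of $\bar x$ by paths avoiding $K$. Put $L=V\setminus R$.

An atom is *crossing* if it meets both $L$ and $R$. The $L$-variables of a crossing atom lie in $K$, since otherwise they would lie in $R$. Hence all its left variables lie in $K$. So its $L$-variables are exactly its left variables, and its $R$-variables are exactly its right variables. In particular it is not a guard, and $(L,R)$ is a legal colouring.

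**Step 3: the number of crossing atoms in $\Delta$ is small.** Assign each of them to one node at which it occurs. Walk from the root to a leaf, always entering a child whose subtree has the most assigned atoms. Call an inner node of this branch *active* if the count decreases on leaving it. A node has at most $s$ conditions and $s$ children. So if there are $t$ active nodes, the total count is less than $(s+1)^{t+1}$.

Put $n=(b+2)(w+1)$, and suppose that $t\ge r(n,s)$. Let $\sigma$ be the coloured spine formed by the inner nodes of the branch. At each active node, mark an assigned atom, or an unchosen call with an assigned atom below it. Call that atom the *witness* of the marked edge. Apply Lemma 6 to the heads of the active nodes. We obtain $J_0,\dots,J_n$, a loop $\sigma_1$ with parameters $Z$, and edges $e_1,\dots,e_n$.

A chain of atoms in the derivation projects to a chain of edges in $\sigma$, by replacing each atom below an unchosen call with that call. This works until the chain passes below the last interface of $\sigma$, at which point the projected chain meets that interface.

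Let $w<i\le n-w$. By Step 2, the witness of $e_i$ is connected to $\bar x$ through $L$, and also through $R$. So the $L$- and $R$-components of $e_i$ each meet the first or the last interface of $\sigma$. Each therefore meets more than $w$ of the $J_j$.

Next consider the $b+1$ indices $w+1,\,2(w+1),\dots,(b+1)(w+1)$. By Step 1 for $Z\cup\bar x$, two of them, $i<j$, have witnesses connected through variables outside $Z$. So the $(V\setminus Z)$-component of $e_i$ contains $e_j$ or meets the last interface of $\sigma$. In both cases it meets more than $w$ of $J_0,\dots,J_n$.

By Lemma 6, the $L$-, $R$- and $M$-components of $e_1$ in $\sigma_1^{\mathbb Z}$ are infinite. Thus $\sigma_1$ is a fan, a contradiction. It follows that $\Delta$ has at most $c$ crossing atoms, for a small $c$.

**Step 4: counting rectangles.** Fix covers of the conditions, with at most $sN$ rectangles in total. For each selection $\Sigma$ of at most $c$ of them, define a system over $A\times\{L,R\}$ with the rules of $\Pi$. Each condition is replaced by its two uniformly tagged copies, together with the native copies of its selected rectangles. The new conditions have rank at most $c+2$, and guards are unmixed.

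Let $P_\Sigma$ be the set of tuples whose native copies this system derives for $P$. Erasing tags shows that $P_\Sigma\subseteq P$. By part (a), $P_\Sigma$ has rank at most $f(s+c+2)$.

For the derivation above, select for each crossing atom of $\Delta$ a rectangle that contains its image under $h$. The map $v\mapsto(h(v),\text{colour of }v)$ sends crossing atoms and $\bar x$ to native copies. It sends all other atoms of $\Delta$ to uniformly tagged copies. Since $\Pi_\Delta$ derives $P(\bar x)$, we get $\bar a\in P_\Sigma$.

Hence $P=\bigcup_\Sigma P_\Sigma$, and its rank is at most $(sN+1)^c f(s+c+2)$. ∎

## 7 Reduction to Tree Automata

Let $\mathfrak S$ be ladder-free. Spines of $\mathfrak S$-programs map to spines of $\mathfrak S$. By Corollary 7, Theorem 5 therefore applies to all $\mathfrak S$-programs with the same $w$ and $D$.

### 7.1 Rank of formulas

**Lemma 9.** *Let $\varphi\in\mathrm{GNTC}[\mathfrak S]$ have size $n$. Take a structure and a cut with $|C|\le k$ on which all atomic relations are unmixed. Then all subformulas, transitive closures and predicates in $\varphi$ have rank at most a number $N(n,k)$ that is computable from $\mathfrak S,n,k$. For fixed $\mathfrak S$, it is at most a tower of height $O(n)$ topped by $n+k$. It is elementary if $\mathfrak S$ has no fan.*

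*Proof.* Distinguish tuples according to whether each entry is left, right, or a particular element of $C$. This shows that an unmixed $r$-ary relation has rank at most $(k+2)^r$, which covers atoms and guarded negations. Union adds ranks and intersection multiplies them. Projection and identification of coordinates do not increase rank, and a dummy coordinate multiplies it by at most $k+2$.

Consider the closure of a step relation of rank $N$ on guarded $r$-tuples, and put $q=(k+2)^{2r}$. The diagonal and the unmixed pairs each contribute at most $q$ rectangles. All tuples on a non-trivial path are unmixed. So a path between the two sides either visits a tuple $\bar c\in C^r$, or takes a step directly from one side to the other.

In the first case put $X=Y=\{\bar c\}$. In the second, the rectangle containing the step has the form $X\times Y$ for two sets of $r$-tuples. In both cases, take the product of the unmixed tuples that reach $X$ with the unmixed tuples reachable from $Y$. It lies in the closure and has rank at most $q$. The closure thus has rank at most $q(N+k^r+2)$.

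Programs are covered by Theorem 5. Each constructor therefore increases the rank by a fixed elementary function. Without fans, each sends $N+2$ to at most $(N+2)^{d}$, for some $d$ elementary in $n+k$. The final bound is then $2^{d^{\,n}}$. ∎

### 7.2 The automaton

A *$k$-code* labels the infinite binary tree with *bags*, which are structures on possibly empty subsets of $k$ fixed names. It denotes the structure obtained by identifying equal names in adjacent bags. The next lemma is the standard unravelling argument, as in [4, 5].

**Lemma 10.** *A satisfiable sentence of size $k$ has a model given by a $k$-code.*

*Proof.* The sentence is expressible in least fixpoint logic, so it has a countable model $\mathfrak A$ [11]. Take the tree of finite sequences of subsets of $\mathfrak A$ of size at most $k$. Label each sequence with the substructure induced by its last member, and glue adjacent bags. This gives a structure $\mathfrak B$ and a homomorphism $\pi:\mathfrak B\to\mathfrak A$ that is a partial isomorphism on every bag.

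We show by induction that $\mathfrak B\models\psi(\bar b)$ implies $\mathfrak A\models\psi(\pi\bar b)$, and that the converse holds when $\bar b$ lies in a bag. For a guarded negation the tuple lies in a bag, so both induction hypotheses apply. In the other cases, the first implication follows by mapping witnesses through $\pi$. For the converse, lift witnesses one quantifier, rule or closure step at a time. Each time, move to a child bag that holds all the values involved, including the target tuple in the case of a closure.

Finally, duplicate bags to make the tree binary, pad it with empty bags, insert intersections between adjacent bags, and assign names. ∎

**Proposition 11.** *Given a sentence $\varphi$ of size $n$ and a number $k$, one can compute a nondeterministic parity tree automaton that accepts exactly the $k$-codes of models of $\varphi$. The time needed is elementary in $n+k+N(n,k)$.*

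*Proof.* The *home* of an element is the highest node whose bag contains it. Each node $v$ defines a cut. Its left side $A_v$ consists of the elements with home at or below $v$. Its centre is the bag of the parent of $v$, or is empty if $v$ is the root. All atomic relations are unmixed on this cut.

Let $S$ be an $r$-ary relation of rank at most $N$ on all these cuts. Consider two partial tuples over $A_v$ that are defined on the same coordinates. Call them *equivalent* if the same choices of elements outside $A_v$ complete them to members of $S$. A class is determined by its coordinates and by the left factors of rectangles that contain one of its tuples. There are thus at most $2^{r+N}$ classes. Number them, giving $0$ to the empty tuple.

The class of a partial tuple at $v$ is determined by the classes of its parts at the two children and by its entries with home $v$. Label $v$ with the table of this function, and label the root also with the classes that belong to $S$.

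Conversely, every labelling by such tables *represents* a relation: evaluate the tables bottom-up on a tuple, using $0$ on subtrees that contain the home of none of its entries. Membership in the represented relation is MSO-definable, by guessing this evaluation and checking it locally.

Now write an MSO sentence that guesses a labelling for each subformula, transitive closure and predicate in $\varphi$. It checks that:

- the structure is non-empty and the relation for $\varphi$ is true;
- the relations for atoms, connectives and quantifiers obey their definitions;
- for each program, the relations for its predicates are closed under its rules and are contained in every represented family that is closed under them.

Transitive closures are treated like programs. By Lemma 9, the true least solutions are representable. The last condition therefore determines them exactly, and the sentence is correct by induction on $\varphi$.

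The sentence has elementary size and a bounded number of quantifier alternations, counting first-order quantifiers. The usual translation to tree automata [13] has elementary cost for each alternation. ∎

Emptiness of these automata can be tested in elementary time. So Lemmas 9 and 10 and Proposition 11 give all the upper bounds of Theorem 3, as well as the algorithm that is uniform in $\mathfrak S$.

### 7.3 Guarded fixpoints

Let $\mu\mathrm{GNTC}[\mathfrak S]$ also allow the formulas $[\mathrm{lfp}_{Y,\bar y}\ \gamma\wedge\psi](\bar x)$ of GNFP. Here $\gamma$ is a disjunction of existentially quantified atoms that each contain $\bar y$, and the body has no free first-order variables other than $\bar y$. The variable $Y$ occurs positively and is never used as a guarding atom. It may occur inside closures, programs and other fixpoints.

**Theorem 12.** *Theorem 3 also holds for $\mu\mathrm{GNTC}[\mathfrak S]$.*

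*Proof.* Only the upper bounds need an argument. Lemma 10 extends by induction on the stages of each fixpoint.

Let $Y_1,\dots,Y_d$ be the fixpoint variables of $\varphi$, with outer ones first. Let $\psi_i$ be the guarded body of $Y_i$, and let $\psi_0=\varphi$. In these formulas, replace each maximal fixpoint subformula by the corresponding atom $Y_j(\bar x)$.

On a given code, let $\Omega_i$ be the set of pairs consisting of a node and a tuple from its bag of the arity of $Y_i$. We define maps $F_i$ on families $\bar X$ of sets $X_j\subseteq\Omega_j$.

- If the binder of $Y_i$ is under an even number of negations, interpret $Y_i$ by the tuples of $X_i$. Let $F_i(\bar X)$ be the pairs that satisfy $\psi_i$, and put $\eta_i=\mu$.
- Otherwise, interpret $Y_i$ by the tuples of $\Omega_i\setminus X_i$. Let $F_i(\bar X)$ be the pairs that falsify $\psi_i$, and put $\eta_i=\nu$.

Each occurrence of $Y_j$ has the polarity of its binder, so $\psi_0$ and all the $F_i$ are monotone in $\bar X$. By duality of fixpoints, $\varphi$ holds exactly when $\psi_0$ holds in the solution of the nested equations $X_i=_{\eta_i}F_i(\bar X)$.

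That solution is Eve's winning region in the fixpoint game [2]. From $\omega\in\Omega_i$, Eve chooses $\bar X$ with $\omega\in F_i(\bar X)$, and Adam chooses the next position from some $X_j$. A player who cannot move loses. Eve wins an infinite play if the least $j$ chosen infinitely often has $\eta_j=\nu$. We add a first round in which her choice must satisfy $\psi_0$.

The relations $Y_j$ contain only tuples from bags, so they can be treated as atomic. Proposition 11 gives automata for $\psi_0$ and for each statement "$\omega\in F_i(\bar X)$", where $\omega$ is marked using fresh relation symbols.

A two-way alternating automaton simulates a round as follows. Starting at the node of $\omega$, Eve declares the $\bar X$-label and an automaton transition at the current node. The transition must agree with her previous declaration, and with the initial state if the node is the root. Adam either moves to a neighbour other than the one he came from, or starts a new round from a declared member of some $X_j$ at this node.

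Each node is reached by only one path. So Eve's strategy within a round amounts to a choice of $\bar X$ and of a run. An endless round eventually descends a branch and is judged by the priorities of the run. The starts of rounds receive more significant priorities, which express the winning condition of the fixpoint game.

Eve thus wins the simulation exactly when she wins the fixpoint game. Emptiness of two-way alternating parity tree automata is in ExpTime [20], so the bounds are preserved. ∎

## 8 Lower Bounds

A *tiling system* consists of finitely many tiles, horizontal and vertical constraints, and sets of tiles permitted on the four borders. A *solution* is a non-empty finite matrix of tiles that obeys them. Put $t_1=1$ and $t_{j+1}=2^{t_j}$.

By the standard encoding of Turing machine runs [19], existence of a solution is undecidable. By the same encoding, existence of a solution with $t_n$ columns, for $n$ given in unary, is Tower-hard.

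### 8.1 Common setting

A *tree structure* consists of a finite ordered tree and one extra element, the *hub*. All leaves have level $0$, and the root has a prescribed level. Each node carries a tile from a set prescribed for its level.

There are relations for the hub, the levels, the tiles, parents, next siblings, and first and last children. For $r\le\max(w,3)$ there is also an $r$-ary relation $G_r$. It holds of all tuples inside a set $\{\mathrm{hub},p,u,u'\}$, where $u,u'$ are equal or consecutive children of $p$. The *index* of a node is its number of earlier siblings.

There is a negation-free GNTC sentence $\mathrm{Gen}$ that holds in all tree structures, and each of whose models receives a homomorphism from a tree structure. It is built by induction on levels. To describe a node $p$, given the hub $h$, assert its level and some tile. Unless the level is $0$, also assert a path of triples $(h,p,u)$ along next siblings from a first to a last child. Along this path, assert the description of each $u$ and all the required parent and $G_r$ atoms. This is a transitive closure guarded by $G_3$.

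Negation-free sentences are preserved by homomorphisms. So if $\mathrm{Err}$ is negation-free, then

$$\mathrm{Gen}\wedge\neg\mathrm{Err}\text{ is satisfiable}\iff\text{some tree structure falsifies }\mathrm{Err}. \tag{2}$$

The negation here can be guarded by $x=x$.

We view a node of level $j+2$ as a *table*, whose rows are its children and whose cells are its grandchildren. Suppose a negation-free formula $\mathrm{Eq}_j(u,v)$ says that two nodes of level $j$ have the same index. Then a negation-free sentence $\mathrm{Err}_j$ can say that some table of level $j+2$ is not a solution of a given tiling system. It asks for one of the following:

- a violation of a border or horizontal constraint;
- cells $u,v$ in consecutive rows with $\mathrm{Eq}_j(u,v)$ that violate a vertical constraint;
- such cells where one is last in its row and the other has a next sibling.

We will define $\mathrm{Eq}_j$ using a loop $\lambda$ of $\mathfrak S$. Suppose we choose a formula $\theta_e$ for each edge and a formula $\theta_{\mathrm{end}}$ for the last interface. For a guard $e$, we always include in $\theta_e$ the atom $G_r$ on its variables. Form an $\mathfrak S$-program with the rules of $\lambda$ and a separate predicate for each interface, except that the first and last share a predicate $P$. Give each unchosen call $e$ a fresh predicate with the base rule $\theta_e$, and give $P$ the base rule $\theta_{\mathrm{end}}$.

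Then $P(\bar a)$ holds exactly when, for some $\ell\ge0$, there is an assignment to $\lambda^\ell$ that starts with $\bar a$, satisfies all the $\theta_e$, and ends in $\theta_{\mathrm{end}}$.

The *time* of a moving variable is the number of the copy that introduces it, or $0$ if it lies in the first interface. Moving variables in copy $t$ have time $t-1$ or $t$. Those in the last interface have time $\ell$.

### 8.2 Ladders

**Lemma 13.** *If $\mathfrak S$ has a ladder, satisfiability of $\mathrm{GNTC}[\mathfrak S]$ is undecidable.*

*Proof.* Use trees whose root has level $2$. Take a ladder and uncolour its parameters. Let $\theta_e$ say that two variables of the same colour are equal if they have the same time, and that otherwise the later one is the previous sibling of the earlier one. Let $\theta_{\mathrm{end}}$ say that all coloured variables are first children. Define $\mathrm{Eq}_0(u,v)$ by calling $P$ with $u$ in the $L$-positions, $v$ in the $R$-positions, and the hub elsewhere.

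Suppose $u$ and $v$ both have index $\ell$. In $\lambda^\ell$, send the $L$- and $R$-variables of time $t$ to the $t$-th predecessors of $u$ and $v$, respectively. Send all other variables to the hub. The atoms $G_r$ hold because no guard contains both colours.

Conversely, take a satisfying assignment to $\lambda^\ell$. By Lemma 2, there is a path in $L$ from the first interface to the last. The sum of index and time is constant along it, so $u$ has index $\ell$. The same holds for $v$.

Thus $\mathrm{Eq}_0$ is correct. By (2), $\mathrm{Gen}\wedge\neg\mathrm{Err}_0$ is satisfiable exactly when the tiling system has a solution. ∎

### 8.3 Fans

**Lemma 14.** *If $\mathfrak S$ has a fan, satisfiability of $\mathrm{GNTC}[\mathfrak S]$ is Tower-hard.*

*Proof.* Let $\lambda$ be a fan, witnessed by the edge $e^*$. Then $e^*$ contains an $L$-variable, an $R$-variable and a moving variable $z$.

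**Comparing rows.** Suppose $\mathrm{Eq}_j$ is correct and all nodes of level $j+1$ have $m$ children. We construct a negation-free formula $\mathrm{Eq}_{j+1}(x,y)$ which says, for such nodes, that their children carry the same sequence of tiles.

Parameters range over level $j+1$, moving variables range over level $j$, and uncoloured variables denote the hub. The *owner* of a parameter is its value, and the owner of a moving variable is the parent of its value. On each edge, and on the first and last interfaces, we require that:

- variables of the same colour have the same owner;
- the indices of two moving variables differ exactly as their times do.

The second requirement is expressible with $\mathrm{Eq}_j$ and the next-sibling relation. We add four further requirements.

- In the first interface, the $L$-owner is $x$, the $R$-owner is $y$, and moving variables are first children.
- In the last interface, moving variables are last children.
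- On $e^*$, the $L$-owner and the $R$-owner have children with the index of $z$, and these carry the same tile.
- The first children of $x,y$ carry the same tile, and so do their last children.

Suppose the two sequences of tiles agree. In $\lambda^{m-1}$, send the $L$-parameters to $x$, and the moving $L$-variables of time $t$ to the child of $x$ with index $t$. Do the same for $R$ and $y$. All requirements hold, and so do the atoms $G_r$, since no guard contains both colours.

Conversely, take a satisfying assignment to $\lambda^\ell$ and any copy of $e^*$ in it. By Lemma 2, this copy is connected in $\lambda^{\mathbb Z}$ to the first interface of $\lambda^\ell$ through each of $L$, $R$ and $M$. Stop each chain when it first reaches that interface. An excursion beyond the last interface can be replaced by the last interface itself, which obeys the same requirements as an edge.

It follows that the owners on this copy of $e^*$ are $x$ and $y$, and that the index of $z$ equals its time. The same argument applies to a variable of the last interface on an infinite $M$-component, and gives $\ell=m-1$. So the copies of $e^*$ compare the tiles at all indices except the first or the last, and these two are compared directly.

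**Nested counters.** We now follow Stockmeyer's technique [18]. There is a fixed tiling system, the *counter*, whose only solution with $m$ columns lists the $2^m$ binary numerals in increasing order. Its tiles record a bit, an incoming carry, and whether the row is the last.

Call a tree *$j$-good* if every node of level $1$ has one child and all tables of levels $2,\dots,j$ solve the counter. In such a tree, nodes of level $i$ have $t_i$ children for $1\le i\le j$.

The formula $\mathrm{Eq}_0=\mathrm{true}$ is correct on $1$-good trees. Rows of counter tables of equal width have the same index exactly when they carry the same tiles. So, by induction, $\mathrm{Eq}_j$ and $\mathrm{Err}_j$ are correct on $(j+1)$-good trees.

Use trees whose root has level $n+1$. Let $\mathrm{Err}$ be the disjunction of "some leaf has a next sibling", of $\mathrm{Err}_0,\dots,\mathrm{Err}_{n-2}$ for the counter, and of $\mathrm{Err}_{n-1}$ for the input tiling system. If a tree is not $n$-good, the disjunct for its lowest faulty level is correct and holds. If it is $n$-good, then $\mathrm{Err}$ fails exactly when the root is a solution, necessarily with $t_n$ columns. The sentence has at most exponential size, so (2) completes the reduction. ∎

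This concludes the proof of Theorem 3.

## 9 Datalog Containment

**Theorem 15.** *The classification of Theorem 3, including the uniform algorithm, also holds for containment of Boolean Datalog queries in negation-free $\mathrm{GNTC}[\mathfrak S]$ sentences. If $\mathfrak S$ has a ladder, the problem is already undecidable for unions of conjunctive queries over one $\mathfrak S$-program, whose guards are single atoms and whose slots are conjunctions of atoms.*

*Proof.* A Datalog query is the union of its expansions, which are finite structures read as conjunctive queries. For some $k$ linear in the query, these are the structures denoted by a set of $k$-codes that has a tree automaton of exponential size [8]. The query is contained in a sentence preserved by homomorphisms exactly when all its expansions satisfy the sentence. Proposition 11 gives the upper bounds.

For the lower bounds, $\mathrm{Gen}$ is equivalent to a Datalog query, and (2) describes when it is contained in $\mathrm{Err}$. In Lemma 13, each guard defines a subset of $G_r$ by equalities and next-sibling atoms. We can name these subsets by new relation symbols, add them to the tree structures, and assert them in $\mathrm{Gen}$. The guards then become single atoms. ∎

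Consequently, among the classes that are unions of classes of $\mathfrak S$-programs, the ladder-free programs form the largest one with decidable containment.

The *nested guarded queries* of [7] are built by nesting programs of the following kind. A fixed tuple of variables, the *flags*, is passed to every call, and the remaining head variables of each rule lie in one relational atom. Such programs are ladder-free by Lemma 2, since the moving variables of each interface lie in a guard. The inclusion is strict in expressive power.

**Proposition 16.** *The sliding-window scheme of Example 4(c) defines a query that is not equivalent to any nested guarded query.*

*Proof.* Take the rules

$$X(x,y,z)\leftarrow E(z,u),\ \exists v\,(F(x,v)\wedge F(v,u)),\ X(y,z,u),\qquad X(x,y,z)\leftarrow T(z),$$

and the query $W=\exists xyz\,(S(x)\wedge E(x,y)\wedge E(y,z)\wedge X(x,y,z))$. Its expansion $W_n$ is an $E$-path $u_0,\dots,u_n$ from $S$ to $T$, with an $F$-path of length two from each $u_i$ to $u_{i+3}$. The only homomorphisms between these structures are identities.

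Let $\mathcal C_0$ contain only the empty graph. Let $\mathcal C_{d+1}$ be the closure, under gluing along possibly empty cliques, of the graphs that belong to $\mathcal C_d$ after deleting at most one vertex. These classes are closed under induced subgraphs.

The Gaifman graphs of the expansions of a nested guarded query all lie in one $\mathcal C_d$, by induction on the nesting. Indeed, deleting the flags leaves pieces, one for each rule application, glued along cliques. Deleting the variables of that rule from a piece leaves a disjoint union of induced subgraphs of expansions of subqueries.

On the other hand, the Gaifman graph of $W_n$ is a union of induced 5-cycles in which consecutive cycles share two non-adjacent vertices. So it cannot be split along a clique. Deleting one vertex leaves an induced copy of the graph of some $W_m$ with $m\ge n/2-3$. By induction on $d$, each $\mathcal C_d$ contains only finitely many of these graphs.

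Suppose a nested guarded query were equivalent to $W$. For each $n$, one of its expansions $H$ maps to $W_n$, and some $W_m$ maps to $H$. The composite is the identity. Hence the Gaifman graph of $W_n$ is an induced subgraph of that of $H$, a contradiction for large $n$. ∎

## 10 Conclusion

Ladders and fans determine whether a scheme of Datalog recursion keeps guarded negation decidable, and whether it keeps it elementary. The reason is quantitative. Without ladders, recursion preserves boundedness of rank. Without fans as well, the new rank is polynomial in the old one.

The classification concerns schemes, and an individual program with a ladder may still be harmless. We have also not determined the exact complexity within the elementary case, where the height of our bound depends on the scheme. In particular, Theorem 12 does not settle whether the common extension of GNTC and GNFP is in 2ExpTime, as asked in [10]. Finally, our lower bounds apply equally to finite satisfiability, because tree structures are finite, whereas our upper bounds for satisfiability use infinite models.
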